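# Stable electromagnetic breathing solitons and their decay in a damped anisotropic ferromagnetic medium

Claude

*Autonomous unpublished manuscript*

## Abstract

Electromagnetic (EM) pulses in an anisotropic ferromagnet with Gilbert damping $\lambda$ are studied within the time-dependent damped derivative nonlinear Schrödinger (TDDNLS) equation of Perumal, Sivapragasam and Lakshmanan. These authors proposed variational breathing and dromion-like structures and left their stability open. In the focusing regime we prove that the full equation has breathing solitons which are nonlinearly stable under weak damping. Their amplitude, velocity, breathing phase and trailing shelf are obtained explicitly. On times of order $1/\lambda$ the soliton formula has an error of order $\sqrt\lambda$, which is optimal, and orbital stability holds for all time. The breathing is caused by the damping, yet to leading order the number of cycles between two given amplitudes does not depend on its strength. For any positive damping and either sign of the nonlinearity, every finite-energy excitation decays, and integrable excitations approach a chirped Gaussian. Lossless solitons and periodically erupting dromion-like modes therefore do not occur in this model.

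## 1 Introduction

The coupling of an EM wave to the magnetization of a ferromagnet can modulate both fields into solitons [1]. In an undamped anisotropic medium, the transverse magnetization can form oscillating, breather-like pulses [2]. Since every real magnet is lossy, it matters which of these structures survive Gilbert damping. Perumal, Sivapragasam and Lakshmanan [3] reduced the Maxwell and Landau–Lifshitz–Gilbert (LLG) equations to the TDDNLS equation. Using trial functions of fixed width, they reported breathing solitons of constant amplitude and erupting dromion-like modes. They gave no error estimate and named stability as an open problem. More recently, solitons of a conservative approximation for nanowires have been tested numerically against damped LLG dynamics [4].

Without damping, the TDDNLS equation is a third-order nonlinear Schrödinger equation with self-steepening, whose sech-shaped solitons are known [5, 6]. These solitons are embedded, meaning that they are in resonance with linear waves. Yang [7] studied their stability by perturbation theory near an integrable limit, using a one-sided radiation condition. Pelinovsky and Yang [8] explained their linear stability through a resonance pole. Both works concern conservative equations.

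Weak loss is best understood for the Korteweg–de Vries (KdV) equation. There, formal theory predicts a slowly decaying soliton followed by a shelf [9–12]. Holmer [13] and Muñoz [14] proved modulation laws in slowly varying media. Westdorp and Hupkes [15] treated weak linear gain or loss, for exponentially weighted initial perturbations that shrink with the forcing. These theorems do not cover the present problem. Our field is complex, so the soliton has a phase which is coupled to the shelf, and linear waves can overtake a broad soliton.

Here we derive the breathing law of the damped soliton and prove it, with stability, for the full TDDNLS equation. The stability statement allows arbitrary small $H^1$ perturbations, of a size independent of the damping. We also determine the final state of all finite-energy excitations. Section 2 recalls the model, and Section 3 reduces it to a one-parameter form. Section 4 gives the solutions and the two theorems, and Section 5 concludes. The proofs are in the appendices.

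## 2 Model and dynamics

For propagation along the anisotropy axis $\hat{\mathbf n}=(0,0,1)$, with the gyromagnetic ratio scaled to one, the model of [3] is

$$\mathbf M_t=\mathbf M\times\mathbf F+\lambda[\mathbf F-(\mathbf M\cdot\mathbf F)\mathbf M],\qquad \mathbf F=J\mathbf M_{zz}-2AM^z\hat{\mathbf n}+2\beta\mathbf H,\tag{1}$$

$$(\mathbf H+\mathbf M)_{tt}=v^2(\mathbf H_{zz}-H^z_{zz}\hat{\mathbf n}),\qquad v=(\mu\varepsilon)^{-1/2}.\tag{2}$$

Here $\mathbf M$ is the unit magnetization and $\mathbf H$ is the magnetic field. The constants $J$, $A$ and $\beta$ measure exchange, anisotropy and Zeeman coupling, while $\mu$ and $\varepsilon$ are the permeability and permittivity.

## 3 Perturbation scheme and evolution equation

In [3] the magnetization is expanded as $M^{x,y}=\sqrt\epsilon\,M_1^{x,y}+\cdots$ and $M^z=M_0+\epsilon M_1^z+\cdots$, in stretched variables $Z,\tau$ following a wave of speed $c$. Then $M_1^z=-|\psi|^2/(2M_0)$, where $\psi=M_1^x-iM_1^y$ obeys the TDDNLS equation

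$$(i\eta+\lambda_1)\psi_\tau+\psi_{ZZ}+(\lambda_2-i\delta)\psi_{ZZZ}+(i\sigma+\lambda_3)(|\psi|^2\psi)_Z=0.\tag{3}$$

With $k=1/[\varepsilon(v^2-c^2)]$, the coefficients are

$$\eta=\frac{4\varepsilon\beta k^2}{M_0\mu},\quad\sigma=\frac{k\beta}{M_0c\mu},\quad\delta=\frac J{M_0c},\quad\lambda_1=-\frac{4\varepsilon\beta k^2\lambda}{\mu},\quad\lambda_2=\frac{J\lambda}c,\quad\lambda_3=-\frac{k\beta\lambda}{c\mu}.$$

We take Eq. (3), with $\eta\sigma\delta\ne0$, as our starting point.

The three complex coefficients have a common factor. If $\alpha=M_0\lambda$, they equal $(i-\alpha)\eta$, $-(i-\alpha)\delta$ and $(i-\alpha)\sigma$. Hence

$$\eta\psi_\tau-\delta\psi_{ZZZ}+\sigma(|\psi|^2\psi)_Z=\frac{\alpha+i}{1+\alpha^2}\,\psi_{ZZ}.\tag{4}$$

Replacing $\psi(Z)$ by $\bar\psi(-Z)$ changes $(\eta,\alpha)$ to $(-\eta,-\alpha)$, so we may assume $\eta>0$. Put $\psi=A_0u(t,x)$, where from now on $t=\Omega\tau$ and $x=k_0Z-t$, with

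$$k_0=-\frac1{2\delta(1+\alpha^2)},\qquad\Omega=\frac{k_0^2}{2\eta(1+\alpha^2)},\qquad A_0=|k_0|\sqrt{2|\delta/\sigma|}.$$

Eq. (4) becomes, exactly,

$$u_t=\partial_x\big(\mathcal Du-2\kappa|u|^2u\big)+\nu u_{xx},\qquad\mathcal D=-(\partial_x-i)^2,\tag{5}$$

where $\nu=2\alpha$ and $\kappa=-\operatorname{sgn}(\sigma\delta)$. Thus Gilbert damping acts as a viscosity. In the original parameters $\nu=2M_0\lambda\operatorname{sgn}\eta$, which is $2\lambda$ when $\beta>0$ and $|M_0|=1$.

We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$ and $\|f\|^2=\langle f,f\rangle$. The total spin deviation and the energy are

$$N(u)=\tfrac12\|u\|^2,\qquad E(u)=\tfrac12\int\big(|(\partial_x-i)u|^2-\kappa|u|^4\big)dx.$$

Eq. (5) reads $u_t=\partial_xE'(u)+\nu u_{xx}$. Since $\partial_x\mathcal D$ is skew and $\langle u,(|u|^2u)_x\rangle=0$, every solution continuous in time with values in $H^3$ satisfies

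$$\dot N=-\nu\|u_x\|^2.\tag{6}$$

For $\nu>0$, each $u_0\in H^1(\mathbb R)$ generates a unique global solution, smooth for $t>0$ (Appendix-I).

## 4 Modulation method: Soliton solutions and their stability

### 4.1 Breathing solitons induced by Gilbert damping

Let $\kappa=1$. This is the condition $\sigma\delta<0$ under which the soliton amplitude in [3] is real. For $\nu=0$, Eq. (5) has the known solitons $e^{i\theta}Q_s(x-s^2t)$, with constant $\theta$ and

$$Q_s(x)=e^{ix}R_s(x),\qquad R_s=s\operatorname{sech}(sx),\qquad s>0.$$

They travel rigidly, and

$$N(Q_s)=s,\qquad m(s):=\int Q_s\,dx=\pi\operatorname{sech}\frac{\pi}{2s}.$$

We often omit the subscript $s$. The map $K(u)=E'(u)+s^2u$ vanishes at $Q$, and its linearization there is

$$L=\mathcal D+s^2+\mathcal V,\qquad\mathcal Vw=-4|Q|^2w-2Q^2\bar w.$$

Conjugation by $e^{ix}$ turns $L$ into the standard operator of the cubic Schrödinger soliton. Therefore [16, 17] its kernel is the real span of $iQ$ and $Q_x$. Moreover, uniformly for $s$ in compact subsets of $(0,\infty)$,

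$$\|w\|_{H^1}^2\le C\langle Lw,w\rangle+C'\big(\langle w,Q\rangle^2+\langle w,iQ\rangle^2+\langle w,Q_x\rangle^2\big).\tag{7}$$

For small $\nu>0$ we try $u=e^{i\theta}(Q_s+\nu U_s)(x-y)$, with $\dot s=-\nu a$, $\dot\theta=\nu\omega$ and $\dot y=s^2$. At order $\nu$ this requires

$$\partial_xLU=-f,\qquad f=Q_{xx}+a\,\partial_sQ-i\omega Q.\tag{8}$$

Long waves travel to the left, so we ask that $U$ vanish at $+\infty$. Then $LU=G:=\int_x^\infty f$, and $G$ must be orthogonal to the kernel of $L$. The first condition, $\langle G,Q_x\rangle=\langle f,Q\rangle=0$, gives

$$a(s)=\|Q_x\|^2=2s+\tfrac23s^3.\tag{9}$$

For the second condition we use $\langle Q_x,iQ\rangle=2s$ and $\langle\int_x^\infty Q,Q\rangle=m^2/2$. We also have

$$\Big\langle\int_x^\infty\partial_sQ,\,iQ\Big\rangle=\int_0^\infty(R*\partial_sR)(\ell)\sin\ell\,d\ell=\Pi'(s),\qquad\Pi(s):=\int_0^\infty\frac{\ell\sin(\ell/s)}{\sinh\ell}\,d\ell,$$

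because $(R*R)(\ell)=2s^2\ell/\sinh(s\ell)$. Thus $\langle G,iQ\rangle=-2s+a\Pi'-\omega m^2/2$. This vanishes for the breathing frequency

$$\omega(s)=\frac{4s}{\pi^2}\cosh^2\!\Big(\frac\pi{2s}\Big)\Big[\Big(1+\frac{s^2}3\Big)\Pi'(s)-1\Big].\tag{10}$$

Behind the soliton, $G$ and $U$ tend respectively to

$$j(s)=a\,m'-i\omega m,\qquad b(s)=\frac{j(s)}{1+s^2}.\tag{11}$$

These limits never vanish, since $m'>0$.

In the slow time $T=\nu t$, the amplitude $S$, scaled position $Y$ and phase $\Theta$ solve $S'=-a(S)$, $Y'=S^2$ and $\Theta'=\omega(S)$. Starting from $(s_0,0,0)$, we obtain

$$S(T)^2=\frac{3s_0^2}{(3+s_0^2)e^{4T}-s_0^2},\qquad Y(T)=\frac34\ln\frac{3+s_0^2}{3+S(T)^2},\tag{12a}$$

$$\Theta(T)=\frac2{\pi^2}\int_{S(T)}^{s_0}\cosh^2\!\Big(\frac\pi{2s}\Big)\Big[\Pi'(s)-\frac3{3+s^2}\Big]ds.\tag{12b}$$

The shelf emitted at slow time $T'$ moves with velocity $-1$. We therefore define its profile by

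$$\Sigma_T\big(Y(T')+T'-T\big)=e^{i\Theta(T')}b(S(T')),\qquad0<T'<T,\tag{13}$$

with $\Sigma_T=0$ outside $(-T,Y(T))$. The next theorem, proved in Appendix-II, justifies this formal construction.

**Theorem 1.** *Let $\kappa=1$ and $s_0,T_0>0$. There are $C,d_0>0$ with the following property. Suppose that $0<\nu\le d_0$ and $d:=\|u_0-Q_{s_0}\|_{H^1}\le d_0$. Then there are $C^1$ functions $\theta(t),y(t)$ such that the solution of Eq. (5) satisfies (a)–(c) for $0\le T=\nu t\le T_0$.*

*(a) Stability, amplitude and velocity:*

$$\|u(t)-e^{i\theta}Q_{S(T)}(\cdot-y)\|_{H^1}\le C(d+\sqrt\nu),$$

$$|N(u(t))-S(T)|+|\dot y-S(T)^2|+|\nu y-Y(T)|\le C(d+\nu).$$

*(b) Breathing phase:*

$$|e^{i\theta(t)}-e^{i\Theta(T)}|\le C\big(\sqrt\nu+d/\sqrt\nu\big).$$

*(c) Shelf and optimality: if $T>0$ is fixed, $\nu\to0$ and $d=o(\sqrt\nu)$, then*

$$\|u(t)-e^{i\theta}Q_{S(T)}(\cdot-y)-\nu\Sigma_T(\nu\,\cdot)\|=o(\sqrt\nu).$$

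*In this limit, the $L^2$ distance from $u(t)$ to the whole soliton family is at least a positive constant times $\sqrt\nu$.*

*(d) Stability for all time: for every $d_*>0$, if $d$ and $\nu$ are small enough in terms of $s_0$ and $d_*$, then*

$$\sup_{t\ge0}\ \inf_{\theta,y}\|u(t)-e^{i\theta}Q_{S(\nu t)}(\cdot-y)\|_{H^1}\le d_*.$$

For $d\le\nu$, parts (a) and (b) give the components of the magnetization. With $X=k_0Z-\Omega\tau-y$ and $T=\nu\Omega\tau\le T_0$, we have, uniformly in $Z$,

$$M_1^x=A_0S\operatorname{sech}(SX)\cos(X+\Theta)+O(\sqrt\nu),\tag{14a}$$

$$M_1^y=-A_0S\operatorname{sech}(SX)\sin(X+\Theta)+O(\sqrt\nu),\tag{14b}$$

$$M_1^z=-\frac{A_0^2S^2}{2M_0}\operatorname{sech}^2(SX)+O(\sqrt\nu).\tag{14c}$$

The component $M_1^z$ is a single hump which becomes lower and wider. In the frame of this hump, $M_1^x$ and $M_1^y$ oscillate as $\Theta$ advances. This is the sense in which the soliton breathes. The frequency $\nu\omega(S)$ is proportional to the damping. By Eq. (12b), however, the accumulated phase depends only on the initial and final amplitudes.

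The direction of rotation depends on the amplitude. We have

$$\Pi'(s)=-\frac1{s^2}\int_0^\infty\frac{\ell^2\cos(\ell/s)}{\sinh\ell}\,d\ell,$$

so $\omega<0$ for large $s$. For small $s$, integration by parts gives $\Pi'=1+s^2+O(s^4)$, and so $\omega\sim4s^3e^{\pi/s}/(3\pi^2)>0$. A narrow soliton therefore reverses its rotation as it decays. Also $\Theta(T)\to\infty$ as $T\to\infty$. Any prescribed number of breathing cycles is thus realized by true solutions when the damping is weak enough.

### 4.2 Decay of dromion-like spin excitations

We now allow either sign of $\kappa$ and data of any size. If $\nu\neq0$, Eq. (6) makes $N$ strictly monotone along a nonzero localized solution. Such a solution cannot return to an earlier profile, even after a translation and a rotation.

This applies to both families in [3]. The breathing soliton in Eq. (25) of that paper has constant height and width, and hence constant $N$. For the dromion-like mode in its Eq. (29), $N$ is proportional to the square of an amplitude that is odd about a fixed time, so $N$ is not monotone. Neither expression is therefore an exact solution of Eq. (3) for $\lambda\ne0$. The actual behaviour is as follows.

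**Theorem 2.** *Let $\kappa=\pm1$, $\nu>0$ and $u_0\in H^1$. With a constant independent of $\nu$,*

$$\|u(t)\|_{H^1}\le C\big(\|u(t')\|_{H^1}+\|u(t')\|_{H^1}^3\big),\qquad t\ge t'\ge0.\tag{15}$$

*Moreover, $\|u(t)\|_{H^1}\to0$ as $t\to\infty$. If also $u_0\in L^1$, then*

$$\Big\|u(t)-\frac{\int u_0\,dx}{\sqrt{4\pi(\nu+2i)t}}\exp\Big[-\frac{(x+t)^2}{4(\nu+2i)t}\Big]\Big\|=o(t^{-1/4}).\tag{16}$$

The proof, in Appendix-I, adapts standard arguments for KdV–Burgers equations [18, 19]. The parameters of the dromion-like modes plotted in [3] have $\nu>0$ and $\kappa=-1$. Their initial profiles therefore relax according to Eq. (16).

Our results have three limitations. They concern Eq. (3), whose derivation from Eqs. (1) and (2) remains formal. Theorem 1 requires weak damping, and its constants are not uniform as the amplitude tends to zero. Finally, part (d) gives neither a rate nor the phase.

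## 5 Conclusions

Gilbert damping enters the TDDNLS equation as a single viscosity, which rules out lossless and recurrent localized structures. In the focusing regime, weak damping turns the rigid soliton into a stable breathing soliton described by Eqs. (12) and (14). Its breathing frequency is fixed by the shelf that it emits, and the same shelf accounts for the optimal $\sqrt\lambda$ error. At late times every integrable finite-energy excitation follows the Gaussian law (16). For the TDDNLS equation, this answers the stability question raised in [3].

## Appendix-I: Global existence and proof of Theorem 2

**Existence and the uniform bound.** The linear flow $\mathcal G(t)$ of Eq. (5) has symbol $e^{it\xi(\xi-1)^2-\nu t\xi^2}$. It is a contraction on each $H^n$, and $\partial_x\mathcal G(t)$ has norm at most $C(\nu t)^{-1/2}$. Since $H^1$ is an algebra, the contraction principle gives a unique local solution in $C_tH^1$. It lies in every $H^n$ for $t>0$, and it continues while its $H^1$ norm is bounded.

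Using $\|u\|_\infty^2\le\|u\|\|u_x\|$ and $\|u_x\|^2\le\|u\|\|u_{xx}\|$, we find

$$\begin{aligned}\dot E/\nu=\langle E'(u),u_{xx}\rangle&\le-\|(\partial_x-i)u_x\|^2+6\|u\|_\infty^2\|u_x\|^2\\&\le-\tfrac12\|u_{xx}\|^2+\|u_x\|^2+6\|u\|^2\|u_x\|\|u_{xx}\|\\&\le(1+72N^2)\|u_x\|^2.\end{aligned}$$

By Eq. (6), $E+N+24N^3$ is nonincreasing. The inequality $\|u\|_\infty^2\le\|u\|\|(\partial_x-i)u\|$ gives $E\ge\frac14\|(\partial_x-i)u\|^2-2N^3$. Hence

$$\tfrac18\|u\|_{H^1}^2\le E+N+24N^3\le C\big(\|u\|_{H^1}^2+\|u\|_{H^1}^6\big).$$

This proves (15) and global existence.

**Decay.** In the rest of this appendix, constants may depend on $\nu$ and $u_0$. We have

$$\tfrac12\tfrac d{dt}\|u_x\|^2\le-\nu\|u_{xx}\|^2+6\|u\|_\infty^2\|u_x\|\|u_{xx}\|\le9\nu^{-1}\|u\|^2\|u_x\|^4.$$

By Eq. (6), $\int_0^\infty\|u_x\|^2dt<\infty$. Gronwall's inequality then gives $\|u_x(t)\|^2\le C\|u_x(t')\|^2$ for $t'\le t$. Averaging over $t'\in[t/2,t]$ shows that $\zeta(t):=t^{1/4}\|u_x(t)\|^{1/2}$ is bounded and tends to zero.

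Next, $\|\partial_x\mathcal G(t)\|_{L^1\to L^2}\le Ct^{-3/4}$ and $\|u\|_{L^3}^3\le\|u\|^{5/2}\|u_x\|^{1/2}$. Duhamel's formula gives

$$\|u(t)-\mathcal G(t)u_0\|\le C\int_0^1(1-\ell)^{-3/4}\ell^{-1/4}\zeta(t\ell)\,\|u(t\ell)\|\,d\ell.\tag{17}$$

The right side tends to zero by dominated convergence, and so does $\|\mathcal G(t)u_0\|$. Thus $\|u(t)\|_{H^1}\to0$.

**The Gaussian profile.** Let $u_0\in L^1$, so that $\|\mathcal G(t)u_0\|\le Ct^{-1/4}$. Put $\Gamma(t)=\sup_{t'\le t}t'^{1/4}\|u(t')\|$. By (17),

$$t^{1/4}\|u(t)-\mathcal G(t)u_0\|\le C\Gamma(t)\int_0^1(1-\ell)^{-3/4}\ell^{-1/2}\zeta(t\ell)\,d\ell=o(1)\,\Gamma(t).$$

Hence $\Gamma$ is bounded and the left side tends to zero. With $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, the difference between $\mathcal G(t)u_0$ and the Gaussian in (16) has transform

$$e^{it\xi-(\nu+2i)t\xi^2}\big[e^{it\xi^3}\hat u_0(\xi)-\hat u_0(0)\big].$$

Rescaling $\xi$ by $t^{-1/2}$ and using dominated convergence shows that its norm is $o(t^{-1/4})$. ∎

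## Appendix-II: Proof of Theorem 1

We use a modulated energy around an approximate solution with a non-decaying corrector, as in [14, 20]. The additional device is to generate the shelf dynamically, from the actual phase and position of the soliton. We use only wave numbers that move away from the soliton, and we add an auxiliary damping that controls the cubic error. Constants depend only on $s_0$ and $T_0$.

### Step 1. Modulation

Set $s(t)=N(u(t))$. The Gram matrix of $iQ$ and $Q_x$ is invertible. Near the soliton family, the implicit function theorem therefore gives $C^1$ functions $\theta,y$ such that

$$u=e^{i\theta}(Q_s+w)(t,x-y),\qquad\langle w,iQ\rangle=\langle w,Q_x\rangle=0.\tag{18}$$

The choice of $s$ also gives $\langle w,Q\rangle=-\frac12\|w\|^2$. At $t=0$ we have $|s-s_0|+|\theta|+|y|+\|w\|_{H^1}\le Cd$.

Fix a small $d_1>0$, and take $d_0$ much smaller. We work on the maximal initial subinterval of $[0,T_0/\nu]$ on which

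$$\|w\|_{H^1}\le d_1,\qquad S(T_0)/2\le s\le2s_0.\tag{19}$$

With $\gamma=\dot y-s^2$, Eq. (5) becomes

$$(Q+w)_t=\mathcal F(Q+w),\qquad\mathcal F(V):=\partial_xK(V)+\gamma V_x-i\dot\theta V+\nu V_{xx}.\tag{20}$$

Here $K(Q+w)=Lw+\mathcal N(w)$, with $\mathcal N(w)=-2(2Q|w|^2+\bar Qw^2+|w|^2w)$.

Eq. (6) gives $|\dot s|\le C\nu$. Differentiate the orthogonality conditions in (18), use (20), and move the $x$-derivatives onto $Q$. The resulting linear system for $(\gamma,-\dot\theta)$ has the Gram matrix plus $O(d_1)$ as its matrix. Hence, for some $c_0>0$,

$$|\gamma|+|\dot\theta|\le C\Big(\nu+\int e^{-c_0|x|}|w|\,dx\Big).\tag{21}$$

In particular, $\dot y>0$.

### Step 2. The corrector

Choose $\phi$ with $\hat\phi\in C_c^\infty(-\frac16,\frac16)$ and $\int\phi=1$. Let $\Phi(x)=\int_x^\infty\phi$.

By Eq. (11), $G-L(b\Phi)$ is a Schwartz function. By Eqs. (9) and (10) and the symmetry of $L$, it is orthogonal to $\ker L$. The Fredholm alternative gives a unique $\rho_s\in H^2$, orthogonal to $\ker L$, with $L\rho=G-L(b\Phi)$. The identity

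$$\rho=(\mathcal D+s^2)^{-1}[G-L(b\Phi)-\mathcal V\rho]$$

shows that $\rho$ is Schwartz. It depends smoothly on $s$, because the kernel has constant dimension. Then $U=b\Phi+\rho$ solves Eq. (8).

### Step 3. The shelf

Let $g_s=b(\mathcal D+s^2)\phi$, so that $\int g=j$. Define $p$ by

$$p_t=(\mathcal D+\dot y)p_x-(i\dot\theta+\Lambda)p+g,\qquad p(0)=0,\tag{22}$$

where

$$h=\rho+p,\qquad W=w-\nu h,\qquad\Lambda=\|W\|_{H^1}^2.$$

This is a locally Lipschitz ordinary differential equation in the space of $L^2$ functions with Fourier support in $[-\frac16,\frac16]$. On that space, $\|p\|$ controls the $L^2$ and $L^\infty$ norms of $p$ and all its derivatives. We have

$$\tfrac d{dt}\|p\|^2+2\Lambda\|p\|^2=2\langle p,g\rangle.\tag{23}$$

So $\|p\|\le Ct$, the solution exists throughout our interval, and $\Lambda\le C$. Put

$$r(t)=\nu+\sup_{t'\le t}\|W(t')\|_{H^1}.$$

We need a local decay estimate. Define $e^{t\partial_x\mathcal D}\Phi=\int_x^\infty e^{t\partial_x\mathcal D}\phi$. This solves the free equation and differs from $\Phi$ by a Schwartz function. We claim that, for $0\le n\le4$ and $t\ge0$,

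$$\big|(\partial_x^ne^{t\partial_x\mathcal D}\Phi)(X)\big|\le C\frac{(1+|x|)^3}{(1+t)^2}\qquad\text{whenever }X\ge x.\tag{24}$$

The phase $X\xi+t\xi(\xi-1)^2$ has derivative $X+t(1-\xi)(1-3\xi)\ge X+5t/12$ on the support of $\hat\phi$. If $X\ge-t/4$, this is at least $(|X|+t)/8$. Three integrations by parts then bound $e^{t\partial_x\mathcal D}\phi$ and its derivatives by $C(1+|X|+t)^{-3}$. This bound and its integral in $X$ give (24).

If $X<-t/4$, then $t<4|x|$. The left side of (24) is at most $C$ for $n\ge1$. For $n=0$ it is at most $\|e^{t\partial_x\mathcal D}\phi\|_{L^1}\le C(1+t)$. This proves the claim.

Now $q=p-b\Phi$ satisfies $q(0)=-b\Phi$ and

$$q_t=(\mathcal D+\dot y)q_x-(i\dot\theta+\Lambda)q-\gamma b\phi-[\dot b+(i\dot\theta+\Lambda)b]\Phi.$$

The propagator from $t'$ to $t$ is $e^{(t-t')\partial_x\mathcal D}$, evaluated at $x+y(t)-y(t')\ge x$ and multiplied by a scalar of modulus at most one. The source coefficients are bounded. Duhamel's formula and (24) give the first bound below, and (23) then gives the second:

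$$|\partial_x^np|\le C(1+|x|)^3\quad(n\le3),\qquad\|p(t)\|^2+\int_0^t\Lambda\|p\|^2dt'\le\frac C\nu.\tag{25}$$

Thus $r\le d_1+C\sqrt\nu$ is small and $\Lambda\le r$. Inserting $w=W+\nu h$ into Eqs. (21) and (6) gives

$$\|w\|_{H^1}\le r+C\sqrt\nu,\qquad|\gamma|+|\dot\theta|\le Cr,\qquad|\dot s+\nu a(s)|\le C\nu r.\tag{26}$$

For the last bound we used $\|u_x\|^2=a-2\langle Q_{xx},w\rangle+\|w_x\|^2$.

The source coefficients in the equation for $q$ are therefore $O(r)$. Applying (24) again, we get

$$|\partial_x^nq|\le C(1+|x|)^3\big[r+(1+t)^{-2}\big],\qquad n\le3.\tag{27}$$

Finally, $\langle b\phi,g_x\rangle=0$ by skewness, so $\frac d{dt}\|p_x\|^2\le2\langle q_x,g_x\rangle$. Hence

$$\|p_x\|^2\le C(1+rt)\le Cr/\nu.\tag{28}$$

### Step 4. The residual

Let $V=Q+\nu h$ and $\mathcal R=\mathcal F(V)-V_t$. Eq. (22) gives

$$\partial_xLp+\gamma p_x-i\dot\theta p-p_t=\partial_xL(b\Phi)+\partial_x(\mathcal Vq)+\Lambda p.$$

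Combining this with Eq. (8), we obtain $\mathcal R=\gamma Q_x-(\dot\theta-\nu\omega)iQ+\mathcal R_1$, where

$$\begin{aligned}\mathcal R_1={}&-(\dot s+\nu a)\partial_sQ+\nu\big[\partial_x(\mathcal Vq)+\Lambda p+\gamma\rho_x-i\dot\theta\rho-\dot s\,\partial_s\rho\big]\\&+\nu^2h_{xx}+\partial_x\mathcal N(\nu h).\end{aligned}$$

The first line is controlled by (26) and (27). In the second line, the quadratic part of $\mathcal N$ contains a factor $Q$, so it contributes $O(\nu^2)$ in $H^1$ by (25). By (25), (28) and $\nu\le r$, the other terms have $H^1$ norm at most

$$C\big(\nu^2+\nu^3\|h\|_{W^{1,\infty}}^2\big)\|h_x\|_{H^2}\le C\nu^2\sqrt{r/\nu}\le C\nu r.$$

Consequently,

$$\|\mathcal R_1\|_{H^1}\le C\nu\big[r+(1+t)^{-2}+\Lambda\|p\|\big].\tag{29}$$

### Step 5. The energy estimate and part (a)

With $I=E+s^2N$, define

$$\mathcal E=I(V+W)-I(V)-\langle K(V),W\rangle.$$

Since $\|\nu h\|_\infty\le C\sqrt\nu$,

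$$\mathcal E=\tfrac12\langle LW,W\rangle+O\big((r+\sqrt\nu)\|W\|_{H^1}^2\big).$$

By Step 1 and (25), $\langle W,iQ\rangle$ and $\langle W,Q_x\rangle$ are $O(\nu)$, while $\langle W,Q\rangle=O(\nu+\|W\|^2)$. So (7) gives

$$\|W\|_{H^1}^2\le C\mathcal E+C'\nu^2.\tag{30}$$

Also $\mathcal E(0)\le C(d+\nu)^2$.

Put $\Delta_1=K(V+W)-K(V)$ and $\Delta_2=\Delta_1-K'(V)W$. Then

$$\dot{\mathcal E}=\langle\Delta_1,W_t\rangle+\langle\Delta_2,V_t\rangle+s\dot s\|W\|^2,$$

$$W_t=\partial_x\Delta_1+\gamma W_x-i\dot\theta W+\nu W_{xx}+\mathcal R,\qquad V_t=\mathcal F(V)-\mathcal R.$$

We have $\langle\Delta_1,\partial_x\Delta_1\rangle=0$. The explicit translation and rotation terms cancel, because $\mathcal E$ is invariant when $V$ and $W$ are translated or rotated together. This leaves

$$\dot{\mathcal E}=\nu\langle\Delta_1,W_{xx}\rangle+\langle W,K'(V)\mathcal R\rangle+\langle\Delta_2,\partial_xK(V)+\nu V_{xx}\rangle+s\dot s\|W\|^2.\tag{31}$$

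We estimate the four terms in order.

1. We have $\langle(\mathcal D+s^2)W,W_{xx}\rangle\le0$. The rest of $\Delta_1$ is $O(r)$ in $H^1$, so one integration by parts bounds the first term above by $C\nu r^2$.

2. The operator $L$ annihilates $Q_x$ and $iQ$, and the coefficients of $K'(V)-L$ are $O(\nu|h|)$. By (25) and (26), the second term is at most $C\nu r^2+Cr\|\mathcal R_1\|_{H^1}$.

3. Let $p_*=1+\sum_{n\le3}|\partial_x^np|$. Pointwise,
$$|\partial_xK(V)+\nu V_{xx}|\le C\nu p_*,\qquad|\Delta_2|\le C(|Q|+\nu|h|+|W|)|W|^2.$$
By (25), $(|Q|+\nu|h|)p_*\le C$. Also $|W|p_*\le C\sqrt\Lambda\,(1+\|p\|)$. So the third term is at most $C\nu r^2(1+\sqrt\Lambda\|p\|)$.

4. The fourth term is at most $C\nu r^2$.

Using (29), $\nu\le r$ and $\sqrt\Lambda\le r$, we conclude that

$$\dot{\mathcal E}\le C\big[\nu+(1+t)^{-2}+\nu\sqrt\Lambda\,\|p\|\big]r^2.$$

The bracket has a time integral bounded independently of $\nu$. Indeed, (25) and the Cauchy–Schwarz inequality give

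$$\nu\int_0^t\sqrt\Lambda\,\|p\|\,dt'\le\nu\,(T_0/\nu)^{1/2}(C/\nu)^{1/2}\le C.$$

This is the purpose of the auxiliary damping $\Lambda$. By (30) and Gronwall's inequality,

$$r\le C(d+\nu).\tag{32}$$

Now (26) gives $\|w\|_{H^1}\le C(d+\sqrt\nu)$. Comparison with $S'=-a(S)$ gives $|s-S(\nu t)|\le C(d+\nu)$. For small $d_0$ the inequalities (19) are therefore strict, and our interval is all of $[0,T_0/\nu]$. The bounds on $y$ follow from $\dot y=s^2+\gamma$. This proves (a).

### Step 6. The phase and part (b)

We may assume $d\le\sqrt\nu$, since otherwise (b) is trivial. Then $r$ and $\|w\|_{H^1}$ are $O(\sqrt\nu)$. Set

$$P=e^{i\theta}p(t,x-y),\qquad\tilde u=u-\nu P=e^{i\theta}(Q+\nu\rho+W)(t,x-y).$$

Eqs. (5) and (22) give

$$\tilde u_t=\partial_x\mathcal D\tilde u-2(|u|^2u)_x+\nu u_{xx}+\nu\Lambda P-\nu e^{i\theta}g(x-y).$$

Integrate this against $\chi(\nu x)$, where $\chi\in C_c^\infty$ is real and equals one on $[-1,Y(T_0)+1]$. The $n$-th derivative of this cutoff has norm $O(\nu^{n-1/2})$. Where the cutoff differs from one, the shifted functions $Q$, $\rho$ and $g$ contribute less than any power of $\nu$.

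After integration by parts, the first four terms on the right contribute $O(\sqrt\nu\,r)$, $O(\nu^{5/2})$, $O(\nu^{5/2})$ and $O(r^2)$. Hence

$$\frac d{dt}\int\chi(\nu x)\tilde u\,dx=-\nu e^{i\theta}j(s)+O(\sqrt\nu\,r).$$

On the other hand, $\int\chi(\nu x)\tilde u\,dx=e^{i\theta}m(s)+O(r/\sqrt\nu)$. Integrating in time and using (a) and (32), we find

$$e^{i\theta(t)}m(S(\nu t))+\nu\int_0^te^{i\theta(t')}j(S(\nu t'))\,dt'=m(s_0)+O\Big(\frac{d+\nu}{\sqrt\nu}\Big).$$

By Eq. (11), $\frac d{dT}[e^{i\Theta}m(S)]=-e^{i\Theta}j(S)$. So $e^{i\Theta(\nu t)}$ satisfies the same linear integral equation with no error. Since $m(S)$ is bounded below on $[0,T_0]$, Gronwall's inequality proves (b).

### Step 7. The shelf profile and part (c)

Let $t=T/\nu$, $d=o(\sqrt\nu)$ and $P^\nu(X)=P(t,X/\nu)$. By (32), $\int_0^t\Lambda\,dt'\to0$. Duhamel's formula gives

$$\widehat{P^\nu}(\xi)=\nu\int_0^te^{-\int_{t'}^t\Lambda}\,e^{i\nu(t-t')\xi(1-\nu\xi)^2}\,e^{i\theta(t')-i\nu\xi y(t')}\,\hat g_{s(t')}(\nu\xi)\,dt'.$$

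By (a) and (b), this converges locally uniformly in $\xi$ to

$$\int_0^Te^{-i\xi(Y(T')+T'-T)}e^{i\Theta(T')}j(S(T'))\,dT'=\widehat{\Sigma_T}(\xi).$$

Integration by parts gives $2\langle b\Phi,g\rangle=(1+s^2)|b|^2$. Thus (23), (25) and (27) yield

$$\|P^\nu\|^2=\nu\|p(t)\|^2\longrightarrow\int_0^T(1+S^2)|b(S)|^2\,dT'=\|\Sigma_T\|^2.$$

Weak convergence and convergence of the norms imply $P^\nu\to\Sigma_T$ in $L^2$. Since $u-e^{i\theta}Q_{S(T)}(\cdot-y)-\nu P$ is $O(d+\nu)$ in $H^1$, the expansion in (c) follows.

Any soliton within $L^2$ distance $\sqrt\nu$ of $u(t)$ has amplitude $S(T)+o(1)$ and centre $y+o(1)$. As $\nu y\to Y(T)>0$, it is exponentially small on $x<0$. On that half-line, $u(t)$ has norm $\sqrt\nu\,(\|\Sigma_T\|_{L^2(-T,0)}+o(1))$. Because $b\neq0$, this proves the lower bound.

### Step 8. Part (d)

Given $d'\in(0,\frac12)$, choose $T_0$ so that $\|Q_{S(T)}\|_{H^1}\le d'$ for all $T\ge T_0$. For small $d$ and $\nu$, part (a) bounds the distance in (d) by $d'$ up to time $T_0/\nu$. At that time $\|u\|_{H^1}\le2d'$. By (15), $\|u(t)\|_{H^1}\le Cd'$ at all later times, with an absolute constant $C$. Taking $d'$ to be a sufficiently small multiple of $d_*$ completes the proof. ∎

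## References

[1] V. Veerakumar and M. Daniel, ANZIAM J. 44 (2002) 103.

[2] P. Sathishkumar and R. Senjudarvannan, *Oscillating electromagnetic soliton in an anisotropic ferromagnetic medium*, J. Magn. Magn. Mater. (2017).

[3] S. Perumal, J. Sivapragasam and M. Lakshmanan, *Electromagnetic breathing dromion-like structures in an anisotropic ferromagnetic medium*, arXiv:2406.13320.

[4] K.-T. Huang and X. S. Wang, arXiv:2604.17992.

[5] M. J. Potasek and M. Tabor, Phys. Lett. A 154 (1991) 449.

[6] E. M. Gromov and V. V. Tyutin, Wave Motion 28 (1998) 13.

[7] J. Yang, *Stable embedded solitons*, arXiv:nlin/0309014.

[8] D. E. Pelinovsky and J. Yang, Chaos 15 (2005) 037115.

[9] E. Ott and R. N. Sudan, Phys. Fluids 13 (1970) 1432.

[10] V. I. Karpman and E. M. Maslov, Sov. Phys. JETP 48 (1978) 252.

[11] C. J. Knickerbocker and A. C. Newell, J. Fluid Mech. 98 (1980) 803.

[12] P. W. Hammerton and D. K. Grundy, arXiv:1805.09049.

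[13] J. Holmer, arXiv:1001.1583.

[14] C. Muñoz, arXiv:0912.4725.

[15] R. W. S. Westdorp and H. J. Hupkes, arXiv:2404.01755.

[16] M. I. Weinstein, SIAM J. Math. Anal. 16 (1985) 472.

[17] Y. Martel, F. Merle and T.-P. Tsai, Duke Math. J. 133 (2006) 405.

[18] C. J. Amick, J. L. Bona and M. E. Schonbek, J. Differential Equations 81 (1989) 1.

[19] G. Karch, Nonlinear Anal. 35 (1999) 199.

[20] Y. Martel and F. Merle, Ann. of Math. 174 (2011) 757.
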